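\documentclass[conference,letterpaper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{conditions}{Conditions}
\newtheorem{example}{Example}

\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\LC}{\mathcal L^{(C)}}
\newcommand{\LI}{\mathcal L_\delta^{(I)}}
\newcommand{\Ln}{\mathcal L_{n,\delta}^{(I)}}
\newcommand{\LT}{\tilde{\mathcal L}^{(I)}}
\newcommand{\PA}{\tilde P_X^A}
\newcommand{\one}{\mathbf 1}
\newcommand{\QEDB}{\hfill\ensuremath{\square}}
\allowdisplaybreaks

\begin{document}
\title{Covert Capacity of Degraded Broadcast Channels as a Capacity per Unit Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

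\begin{abstract}
We give a short, self-contained proof of Steinberg and Wigger's
characterization of the covert capacity region of the degraded broadcast
channel, including its computable form and its cardinality bound. The proof
shows that this region is the ordinary superposition coding region per unit
cost, where the cost is the square root of half the $\chi_2$-distance at the
warden. It is achieved by ordinary codes with fixed input distributions, sent
in secretly chosen time slots.
\end{abstract}

\section{Introduction}\label{sec:intro}
In covert communication, a transmitter must keep the observations of a warden
close to those produced by an idle channel. Bash, Goeckel and Towsley
\cite{BGT} showed that on the order of $\sqrt n$ bits can then be sent in $n$
uses of a Gaussian channel. Bloch \cite{Bloch} and Wang, Wornell and Zheng
\cite{WWZ} found the exact constant for discrete memoryless channels.

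For broadcast channels (BCs) with an external warden, Tan and Lee \cite{TanLee}
proved that the capacity region is the time-sharing region
\begin{equation}\label{eq:TS}
\cL^{(\mathrm{TS})}=\Big\{(L_1,L_2)\in\mathbb R_+^2\colon
\frac{L_1}{L_1^*}+\frac{L_2}{L_2^*}\le1\Big\}
\end{equation}
whenever the single-user covert capacities $L_1^*\ge L_2^*>0$ satisfy
\begin{equation}\label{eq:TL}
\frac{I(X;Y_1)}{L_1^*}\le\frac{I(X;Y_2)}{L_2^*}\quad\text{for all }P_X.
\end{equation}
Steinberg and Wigger \cite{SW} then characterized the region of every degraded
BC and showed that it can be larger than \eqref{eq:TS}.

The proof in \cite{SW} works with distributions that vary with the blocklength.
Its direct part specializes a one-shot Marton bound \cite{LCV} and establishes
concentration of three information densities. The computable form is obtained
from the first and second partial derivatives of information measures over a
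two-parameter family of distributions, whose generality is left to inspection.
The recent extension to Marton's region \cite{SW2} uses the same method, and we
know of no other proof.

In this work, we prove the result of \cite{SW} through an intermediate formula:
\emph{the covert region is the closure of the ordinary superposition rates,
each divided by the cost $\sqrt{\chi_2(P_Z\|Q_0)/2}$ of its input distribution.}
Here $P_Z$ and $Q_0$ are the warden's active and idle output distributions.
Since the formula involves only fixed distributions, the weak law of large
numbers replaces the one-shot bound and the concentration analysis. One identity
and the inequality $D\le\chi_2$ replace the differentiation of mutual
informations. The converse needs no description of the optimal distributions,
because every rate pair in the formula is dominated by the computable expression
with its mixing parameter set to one. A single convex hull then gives both
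closedness and the cardinality bound.

The ingredients are known. Superposition coding is due to Cover \cite{Cover}
and Bergmans \cite{Bergmans}, and its converse to Gallager \cite{Gallager}. As
in \cite{SW}, we combine that converse with the single-letter covertness bound
of \cite{WWZ}. Sending an ordinary code in secret slots was proposed for one
user in \cite{BGT} and revisited in \cite{Bloch}. Measuring information against
the output of a free input symbol is the method of Verd\'u \cite{Verdu}, and an
analogy between covert BCs and the wide-band BCs of \cite{LTU} was noted in
\cite{TanLee}. Our contribution is to show that the secret-slot scheme exhausts
the region, and to derive the computable form from the resulting formula.

\section{Definitions}\label{sec:def}
We use the model of \cite{SW}. All alphabets are finite, logarithms are
natural, and rates are in nats. A memoryless channel $P_{Y_1,Y_2,Z|X}$ has input
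$X\in\cX$, output $Y_k$ at user $k\in\{1,2\}$, and output $Z$ at the warden. It
is \emph{degraded}: $P_{Y_2|X}$ is the cascade of $P_{Y_1|X}$ and some channel
$P_{Y_2|Y_1}$. The idle input is $x_0$, the set $\cX'=\cX\setminus\{x_0\}$ is
nonempty, and $Q_0=P_{Z|X}(\cdot|x_0)$. We write $\cP(\cX)$ for the set of
distributions on $\cX$, $\one_x$ for the point mass at $x$, and $p\circ W$ for
the output distribution of a channel $W$ with input distribution $p$.

\begin{definition}\label{def:code}
Let the messages $M_k$ be uniform on $\{1,\dots,\nu_k\}$, and let $S$ be a key
on a finite set of unrestricted size, with $M_1,M_2,S$ independent. An
$(n,\nu_1,\nu_2,\epsilon,\delta)$ covert code maps $(M_1,M_2,S)$ to $X^n$ so
that each user $k$ can recover $M_k$ from $(Y_k^n,S)$ with error probability at
most $\epsilon$, and
\begin{equation}\label{eq:covert}
D(P_{Z^n}\|Q_0^{\times n})\le\delta .
\end{equation}
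\end{definition}

Fix $\delta>0$. The covert capacity region $\cL_\delta^*$ consists of the
nonnegative pairs $(L_1,L_2)$ such that, for all $\epsilon,\rho>0$ and all large
$n$, such a code exists with $\log\nu_k\ge\sqrt{n\delta}(L_k-\rho)$, $k=1,2$.
By this definition it is closed. The assumptions are those of \cite{SW}.

\begin{conditions}\label{cond}
\mbox{}
\begin{itemize}
\item[a)] $q\circ P_{Z|X}\ne Q_0$ for all $q\in\cP(\cX')$.
\item[b)] $P_{Z|X}(\cdot|x)\ll Q_0$ for all $x$.
\item[c)] $P_{Y_k|X}(\cdot|x)\ll P_{Y_k|X}(\cdot|x_0)$ for all $x$ and $k$.
\end{itemize}
\end{conditions}

By b) and c), after deleting outputs that never occur we may assume that $Q_0$
and $P_{Y_k|X}(\cdot|x_0)$ are strictly positive. Let
$\chi_2(P\|Q)=\sum_z(P(z)-Q(z))^2/Q(z)$. For $p\in\cP(\cX)$ and $t\in[0,1]$,
define
\begin{align*}
p^{[t]}&=(1-t)\one_{x_0}+tp,\\
c(p)&=\sqrt{\chi_2(p\circ P_{Z|X}\|Q_0)/2},\\
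d_k(p)&=D\big(p\circ P_{Y_k|X}\,\big\|\,P_{Y_k|X}(\cdot|x_0)\big),\\
\bar d_k(p)&=\textstyle\sum_x p(x)\,d_k(\one_x).
\end{align*}
These functions are continuous. We record their basic properties.

\emph{The warden.} Let $p'$ be the restriction of the vector $p$ to $\cX'$. The
difference
$p\circ P_{Z|X}-Q_0=\sum_{x\in\cX'}p(x)\,[P_{Z|X}(\cdot|x)-Q_0]$
is linear in $p'$. So the \emph{cost} $c(p)$ is a seminorm of $p'$, which we
also denote by $c(p')$. Together with a), this gives
\begin{equation}\label{eq:cost}
c(p^{[t]})=t\,c(p),\qquad c(p)>0\ \text{ if }p\ne\one_{x_0}.
\end{equation}
Moreover, $D(Q\|Q_0)=\sum_zQ_0(z)\,\varphi(Q(z)/Q_0(z))$, where
$\varphi(r)=r\log r-r+1\sim(r-1)^2/2$ as $r\to1$. Hence, as
$p\circ P_{Z|X}\to Q_0$,
\begin{equation}\label{eq:local}
D(p\circ P_{Z|X}\|Q_0)=(1+o(1))\,c(p)^2 .
\end{equation}

\emph{The users.} Throughout, $U-X-(Y_1,Y_2,Z)$ is a Markov chain and $p_u$
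denotes the distribution of $X$ given $U=u$. Inserting $P_{Y_k|X}(\cdot|x_0)$
into the logarithm that defines mutual information gives the standard identity
\cite{Topsoe}
\begin{equation}\label{eq:IU}
I(U;Y_k)=\sum_uP_U(u)\,d_k(p_u)-d_k(P_X).
\end{equation}
The same identity for $X$ in place of $U$, applied to each $p_u$, yields
\begin{equation}\label{eq:IX}
I(X;Y_k|U)=\sum_uP_U(u)\big[\bar d_k(p_u)-d_k(p_u)\big].
\end{equation}
Finally, $\log r\le r-1$ implies $D\le\chi_2$, and $\chi_2$ is quadratic in the
difference of its arguments. Thus
\begin{equation}\label{eq:quad}
0\le d_k(p^{[t]})\le\kappa t^2,\qquad \bar d_k(p^{[t]})=t\,\bar d_k(p),
\end{equation}
where
$\kappa=\max_{k,p}\chi_2\big(p\circ P_{Y_k|X}\|P_{Y_k|X}(\cdot|x_0)\big)<\infty$.

\section{Main results}\label{sec:main}
Let $\LC$ be the closure of the set of nonnegative pairs with
\begin{equation}\label{eq:LC}
L_1\le\frac{I(X;Y_1|U)}{c(P_X)},\qquad L_2\le\frac{I(U;Y_2)}{c(P_X)}
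\end{equation}
for some $P_{U,X}$ with $P_X\ne\one_{x_0}$. This is the region per unit cost.

Following \cite{SW}, let $\Ln$ be the set of nonnegative pairs with
\begin{equation}\label{eq:Ln}
L_1\le\sqrt{n/\delta}\,I(X;Y_1|U),\quad L_2\le\sqrt{n/\delta}\,I(U;Y_2)
\end{equation}
for some $P_{U,X}$ such that
\begin{equation}\label{eq:div}
D(P_Z\|Q_0)\le\delta/n .
\end{equation}
Let $\LI$ be the set of limits of sequences $\ell_n\in\Ln$. Our proof shows that
limits along subsequences give the same set.\footnote{In \cite{SW} this region
is written as $\bigcap_{n\ge1}\Ln$, but it is described and used as a limit
$n\to\infty$. The intersection cannot be meant literally. Its term $n=1$ bounds
both rates by $\log|\cX|/\sqrt\delta$, whereas the capacity region does not
depend on $\delta$.} Under \eqref{eq:div}, Pinsker's inequality gives
$P_Z\to Q_0$, so by \eqref{eq:local}
\begin{equation}\label{eq:budget}
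c(P_X)\le(1+o(1))\sqrt{\delta/n}.
\end{equation}

The next two theorems are Theorems~1 and~2 of \cite{SW}, with $\LC$ added as
the link between them.

\begin{theorem}\label{thm:1}
For every degraded BC satisfying Conditions~\ref{cond}:
\begin{enumerate}
\item $\cL_\delta^*=\LI=\LC$.
\item Let a convergent sequence of distributions $P_{U,X}$ on a fixed alphabet
$\cU\times\cX$ satisfy \eqref{eq:div} and
$\liminf_n\sqrt{n/\delta}\,I(U;Y_2)>0$. Then some $B\subset\cU$ has $P_U(B)>0$
for all large $n$ and $P_U(B)\to0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:1}. The fixed alphabet and the convergence in
Part~2) are the standing conventions of \cite{SW}.

The computable region has as parameters a number $\nu\in[0,1]$, a distribution
$\PA\in\cP(\cX')$, and a distribution $P_{U,X}^B$ on $B\times\cX$ for a finite
set $B$. Put
\begin{subequations}\label{eq:par}
\begin{align}
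\bar p&=(1-\nu)\PA+\nu P_X^B,\\
r_1&=(1-\nu)\,\bar d_1(\PA)+\nu I^B(X;Y_1|U),\\
r_2&=\nu\,\bar d_2(P_X^B)-\nu I^B(X;Y_2|U),
\end{align}
\end{subequations}
where $I^B$ is computed under $P_{U,X}^B$. We exclude the case
$\bar p=\one_{x_0}$, in which the ratios below read $0/0$. Let $\LT$ be the set
of nonnegative pairs with
\begin{equation}\label{eq:LT}
L_k\le\frac{r_k}{c(\bar p)}
=\sqrt{\frac{2}{\chi_2(\bar p\circ P_{Z|X}\|Q_0)}}\;r_k,\quad k=1,2,
\end{equation}
for some parameters with $|B|\le|\cX|$. This is the region of \cite{SW}, where
the cardinality bound is stated as $|B\cup\{u_0\}|\le|\cX|+1$ for an extra
letter $u_0$.

\begin{theorem}\label{thm:2}
Under the same assumptions, $\LT=\LC$. Consequently $\cL_\delta^*=\LI=\LT$ for
every $\delta>0$.
\end{theorem}

The equality $\LT=\LC$ is proved in Section~\ref{sec:2}, independently of
Theorem~\ref{thm:1}.

\subsection{Comparison to Time-sharing and an Example}
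Assume $L_2^*>0$. Theorem~\ref{thm:1}, applied with $Y_k$ as the first output
and a constant as the second, gives $L_k^*=\sup I(X;Y_k)/c(P_X)$. If
\eqref{eq:TL} holds, we apply it to each $p_u$ and find that every pair in
\eqref{eq:LC} satisfies
\begin{equation*}
\frac{L_1}{L_1^*}+\frac{L_2}{L_2^*}
\le\frac{I(X;Y_2|U)+I(U;Y_2)}{c(P_X)L_2^*}
=\frac{I(X;Y_2)}{c(P_X)L_2^*}\le1 .
\end{equation*}
This recovers the converse of \cite{TanLee} for degraded channels.

\begin{example}
Let $\cX=\{x_0,x_1\}$. By \eqref{eq:cost}, \eqref{eq:IX} and \eqref{eq:quad},
$L_2^*=d_2(\one_{x_1})/c(\one_{x_1})=\bar d_2(P_X)/c(P_X)$ for every
$P_X\ne\one_{x_0}$. The choice $\nu=1$, $|B|=1$ in \eqref{eq:LT} therefore
achieves
\begin{equation*}
L_1=\frac{I(X;Y_1)}{c(P_X)},\qquad L_2=L_2^*-\frac{I(X;Y_2)}{c(P_X)} .
\end{equation*}
This pair lies outside $\cL^{(\mathrm{TS})}$ if $P_X$ violates \eqref{eq:TL}.
So for degraded BCs with binary input, time-sharing is optimal exactly when
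\eqref{eq:TL} holds. This explains the numerical observation in
\cite[Example~2]{SW}.
\end{example}

\section{Proof of Theorem~\ref{thm:2}: The Computable Region}\label{sec:2}
Call $(r_1,r_2)/c(\bar p)$ the \emph{corner} of the parameters in
\eqref{eq:par}, whatever the size of $B$. By \eqref{eq:IX},
\begin{equation}\label{eq:r2}
r_2=\nu\sum_{u\in B}P_U^B(u)\,d_2(p_u).
\end{equation}

\subsection{The Inclusion $\LT\subseteq\LC$}
Fix the parameters and $\theta\in(0,1)$. With probability $\theta\nu$, draw
$(U,X)$ from $P_{U,X}^B$. Otherwise set $U=u_0\notin B$ and draw $X$ from
$p_{u_0}=(\PA)^{[s]}$, where $s=\theta(1-\nu)/(1-\theta\nu)\le\theta$. Then
$P_X=\bar p^{\,[\theta]}$, and \eqref{eq:cost}, \eqref{eq:IU}, \eqref{eq:IX} and
\eqref{eq:r2} give
\begin{align*}
c(P_X)&=\theta\,c(\bar p),\\
I(X;Y_1|U)&=\theta r_1-(1-\theta\nu)\,d_1(p_{u_0}),\\
I(U;Y_2)&=\theta r_2+(1-\theta\nu)\,d_2(p_{u_0})-d_2(\bar p^{\,[\theta]}).
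\end{align*}
By \eqref{eq:quad}, each of the three divergences is at most $\kappa\theta^2$.
As $\theta\to0$, the bounds in \eqref{eq:LC} thus tend to $r_k/c(\bar p)$. Since
$\LC$ is closed, the inclusion follows.

\subsection{The Inclusion $\LC\subseteq\LT$}
Given $P_{U,X}$ as in \eqref{eq:LC}, choose $\nu=1$ and $P_{U,X}^B=P_{U,X}$.
Then $\bar p=P_X$ and $r_1=I(X;Y_1|U)$, while $r_2\ge I(U;Y_2)$ by \eqref{eq:IU}
and \eqref{eq:r2}. So every pair in \eqref{eq:LC} is dominated by a corner. It
remains to reduce the size of $B$ and to show that $\LT$ is closed. The next
proposition does both, since the nonnegative pairs dominated by points of a
compact set form a closed set.

\begin{proposition}\label{prop}
The set of corners is compact, and every corner is attained with
$|B|\le|\cX|$.
\end{proposition}

We use the Fenchel--Eggleston--Carath\'eodory theorem
\cite[Appendix~A]{EGK}: every point in the convex hull of a connected compact
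subset of $\mathbb R^d$ is a convex combination of at most $d$ points of that
subset.

\begin{IEEEproof}
For $q\in\cP(\cX')$ and $0<t\le1$, let
\begin{align*}
F(t,q)&=\Big(q,\ \bar d_1(q)-\frac{d_1(q^{[t]})}{t},\
\frac{d_2(q^{[t]})}{t}\Big),\\
F(0,q)&=\big(q,\ \bar d_1(q),\ 0\big).
\end{align*}
By \eqref{eq:quad}, $F$ is continuous on $[0,1]\times\cP(\cX')$. Its range is
therefore compact and connected. It lies in the hyperplane $\sum_xq(x)=1$ of
$\mathbb R^{|\cX|+1}$, which has dimension $|\cX|$. Let $K$ be the convex hull
of the range, a compact set. The map
\[
\Phi(v,r_1,r_2)=(r_1,r_2)/c(v)
\]
is invariant under positive scaling, and it is continuous on $K$ by
\eqref{eq:cost}. We show that the set of corners is the compact set $\Phi(K)$.

Given parameters, write $p_u=q_u^{[t_u]}$ with $t_u=1-p_u(x_0)$ and
$q_u\in\cP(\cX')$. By \eqref{eq:IX} and \eqref{eq:r2},
\begin{multline}\label{eq:cone}
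(\bar p',r_1,r_2)=(1-\nu)F(0,\PA)\\
+\sum_{u\in B}\nu P_U^B(u)\,t_u\,F(t_u,q_u).
\end{multline}
Since $\bar p'\ne0$, this is a positive multiple of a point of $K$. Hence the
corner lies in $\Phi(K)$.

Conversely, any point of $K$ can be written as
$\sum_{j=1}^{|\cX|}\lambda_jF(t_j,q_j)$ with convex weights $\lambda_j$. Let
\[
B=\{j\colon t_j>0\},\qquad
w=\sum_{j\notin B}\lambda_j+\sum_{j\in B}\frac{\lambda_j}{t_j}.
\]
Define parameters by $p_j=q_j^{[t_j]}$ for $j\in B$ and
\[
\nu P_U^B(j)=\frac{\lambda_j}{w\,t_j},\qquad
(1-\nu)\PA=\frac1w\sum_{j\notin B}\lambda_jq_j .
\]
The masses sum to one by the choice of $w$. (If $\nu=1$, take any $\PA$. If
$\nu=0$, take instead any $P_{U,X}^B$ with $|B|=1$.) Since $F(0,\cdot)$ is
linear, \eqref{eq:cone} equals the given point divided by $w$. The image of the
point under $\Phi$ is thus a corner with $|B|\le|\cX|$.
\end{IEEEproof}

This completes the proof of Theorem~\ref{thm:2}.

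\appendices
\section{Proof of Theorem~\ref{thm:1}}\label{app:1}

\subsection{Proof of Part 2)}
Let $B=\{u\colon P_U(u)\to0\}$, so that $P_U(B)\to0$. Put $t_u=1-p_u(x_0)$ and
$\mu=\sum_uP_U(u)t_u=1-P_X(x_0)$. By \eqref{eq:cost},
$c(P_X)\ge\mu\min_{q\in\cP(\cX')}c(q)$, and the minimum is positive. So
\eqref{eq:budget} gives $\mu=O(n^{-1/2})$. For $u\notin B$ the limit of $P_U(u)$
is positive, whence $t_u\le\mu/P_U(u)=O(n^{-1/2})$. By \eqref{eq:IU} and
\eqref{eq:quad},
\[
I(U;Y_2)\le\kappa\sum_uP_U(u)\,t_u^2\le\kappa P_U(B)+O(1/n).
\]
The hypothesis now forces $\liminf_n\sqrt n\,P_U(B)>0$. \QEDB

\subsection{Converse for Part 1)}
We show that $\cL_\delta^*\subseteq\LI\subseteq\LC$. The first inclusion is the
standard argument \cite{Gallager,WWZ,SW}.

Let $(L_1,L_2)\in\cL_\delta^*$. Choose codes with error probabilities at most
$\epsilon_n\to0$ and $\liminf_n\log\nu_k/\sqrt{n\delta}\ge L_k$.
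Definition~\ref{def:code} involves only the marginal channels, so we may assume
that $X-Y_1-Y_2$ is a Markov chain. Put $U_i=(M_2,S,Y_1^{i-1})$. By Fano's
inequality and the chain rule,
\begin{align*}
(1-\epsilon_n)\log\nu_1-\log2
&\le I(M_1;Y_1^n|M_2,S)\\
&=\textstyle\sum_iI(M_1;Y_{1,i}|U_i)\\
&\le\textstyle\sum_iI(X_i;Y_{1,i}|U_i),\\
(1-\epsilon_n)\log\nu_2-\log2
&\le I(M_2;Y_2^n|S)\\
&\le\textstyle\sum_iI(M_2,S,Y_2^{i-1};Y_{2,i})\\
&\le\textstyle\sum_iI(U_i;Y_{2,i}).
\end{align*}
The final steps use the Markov chains $(M_1,U_i)-X_i-Y_{1,i}$ and
$Y_2^{i-1}-U_i-Y_{2,i}$, respectively. Let $T$ be uniform on $\{1,\dots,n\}$ and
independent of everything else, and set $U=(U_T,T)$ and $X=X_T$. The two bounds
are then at most $nI(X;Y_1|U)$ and $nI(U;Y_2)$. Since $H(Z^n)\le\sum_iH(Z_i)$
and divergence is convex,
\[
\delta\ge D(P_{Z^n}\|Q_0^{\times n})\ge\sum_iD(P_{Z_i}\|Q_0)\ge nD(P_Z\|Q_0).
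\]
So \eqref{eq:div} holds, and the two bounds in \eqref{eq:Ln} have lower limits
at least $L_1$ and $L_2$. Hence $(L_1,L_2)\in\LI$.

Next let $\ell_n\in\Ln$ converge to $\ell$, possibly only along a subsequence,
and let $P_{U,X}$ be the distribution associated with $\ell_n$. If
$P_X=\one_{x_0}$, then $\ell_n=(0,0)$. Otherwise \eqref{eq:budget} reads
$\sqrt{n/\delta}\le(1+o(1))/c(P_X)$. In both cases $\ell_n/(1+o(1))\in\LC$, and
therefore $\ell\in\LC$. \QEDB

\subsection{Direct Part for Part 1)}
We show that $\LC\subseteq\cL_\delta^*$. Fix $\gamma>0$ and a distribution
$P_{U,X}$ with $P_X\ne\one_{x_0}$. Neither depends on $n$. Let
$R_1=I(X;Y_1|U)$ and $R_2=I(U;Y_2)$.

\smallskip\noindent
\textbf{Step 1: An ordinary superposition code} \cite{Cover,Bergmans}.
For blocklength $N$, take any $\nu_k\le\lceil e^{N(R_k-2\gamma)}\rceil$. Draw
independent cloud centers $U^N(m_2)$ with i.i.d.\ $P_U$ letters. Draw the
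codewords $X^N(m_1,m_2)$ by passing $U^N(m_2)$ through the memoryless channel
$P_{X|U}$, independently for each $(m_1,m_2)$. Each user $k$ looks for the
unique $\hat m_2$ with
\[
\prod_{i=1}^N\frac{P_{Y_k|U}(Y_{k,i}|U_i(\hat m_2))}{P_{Y_k}(Y_{k,i})}
>e^{N(R_2-\gamma)} .
\]
User 1 then looks for the unique $\hat m_1$ with
\[
\prod_{i=1}^N\frac{P_{Y_1|X}(Y_{1,i}|X_i(\hat m_1,\hat m_2))}
{P_{Y_1|U}(Y_{1,i}|U_i(\hat m_2))}>e^{N(R_1-\gamma)} .
\]
Degradedness gives $I(U;Y_1)\ge R_2$. So, by the weak law of large numbers, the
transmitted indices pass all tests with probability tending to one.

A wrong cloud center is independent of the outputs. A wrong codeword in the
correct cloud is independent of them given the center. In either case the
corresponding product has mean one. By Markov's inequality it passes its test
with probability at most $e^{-N(R_2-\gamma)}$ or $e^{-N(R_1-\gamma)}$,
respectively. There are $\nu_2-1$ and $\nu_1-1$ such competitors. Averaged over
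the codebook, each user's error probability is thus at most
$o(1)+2e^{-N\gamma}$, which vanishes as $N\to\infty$.

\smallskip\noindent
\textbf{Step 2: Secret slots.}
Fix $0<a<b<1/c(P_X)$. For large $n$, set
\[
N=\lceil a\sqrt{n\delta}\,\rceil,\qquad \tau=b\sqrt{\delta/n}.
\]
Draw the codebook of Step~1 with the same $\nu_1,\nu_2$, but continue each word
to length $n$ by the same rule. Independently, mark each of the $n$ slots with
probability $\tau$, independently across slots. The key $S$ consists of the
codebook and the marks. The encoder sends the $j$th letter of its codeword in
the $j$th marked slot, and sends $x_0$ in all unmarked slots. The users apply
the decoders of Step~1 to the first $N$ marked slots.

The number of marks has mean $b\sqrt{n\delta}$ and variance at most this mean,
so it is at least $N$ with probability tending to one. Given any such marking,
the users face exactly the experiment of Step~1. Their error probabilities
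therefore vanish.

For each message pair, the letters of the random codeword are i.i.d.\ $P_X$ and
independent of the marks. The channel inputs are hence i.i.d.\ $P_X^{[\tau]}$.
By \eqref{eq:cost} and \eqref{eq:local},
\begin{align*}
D(P_{Z^n}\|Q_0^{\times n})
&=nD\big(P_X^{[\tau]}\circ P_{Z|X}\big\|Q_0\big)\\
&=(1+o(1))\,b^2c(P_X)^2\,\delta ,
\end{align*}
so \eqref{eq:covert} holds for large $n$.

The largest allowed message sets have
$\log\nu_k\ge\sqrt{n\delta}\;a(R_k-2\gamma)$. Letting $\gamma\to0$ and
$a\to1/c(P_X)$ shows that every pair in \eqref{eq:LC} belongs to
$\cL_\delta^*$. Since $\cL_\delta^*$ is closed, it contains $\LC$. \QEDB

\end{document}
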